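\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Open Problem}
\newtheorem{conjecture}{Conjecture}

\tikzset{agate/.style={circle,draw,fill=black,inner sep=0.8mm},
         bgate/.style={circle,draw,fill=black!30,inner sep=0.8mm},
         nogate/.style={circle,draw,fill=white,inner sep=0.8mm}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}

\title{Weighted independent domination can be easier than independent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozin, Malyshev, Mosca and Zamaraev conjectured that a maximum weight independent set can be found in polynomial time
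in every hereditary class where weighted independent domination is polynomial-time solvable.
We disprove this conjecture, assuming only that $\mathrm{P}\ne\mathrm{NP}$.
We construct a hereditary class, recognizable in polynomial time, in which weighted independent domination and weighted domination
are polynomial-time solvable, while the independent set problem is NP-hard even without weights.
More generally, each of these three problems may be polynomial with weights, NP-hard without weights, or polynomial without weights and NP-hard with them.
We show that all 27 combinations occur in hereditary classes.
\end{abstract}

\section{Introduction}

\textsc{Independent domination} (ID) asks for a smallest set of vertices that is both independent and dominating.
It lies between two other classical problems: \textsc{independent set} (IS), which asks for a largest independent set, and
\textsc{domination} (D), which asks for a smallest dominating set.
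In the weighted versions, denoted by WID, WIS and WD, the vertices have non-negative rational weights and total weight replaces cardinality.

These problems have been studied extensively in hereditary classes, i.e.\ classes closed under vertex deletion,
and WID has consistently turned out to be at least as difficult as WIS.
It is NP-hard for line graphs \cite{YG80}, chordal bipartite graphs \cite{DMK90} and chordal graphs \cite{Chang04}, in all of which WIS is polynomial-time solvable.
The standard tools for WID, such as bounded clique-width \cite{CMR00} or a polynomial bound on the number of maximal independent sets \cite{BY89}, solve WIS as well.
Lozin, Malyshev, Mosca and Zamaraev solved WID for two subclasses of $P_5$-free graphs \cite{LMMZ17} and later for $(P_2+P_3)$-free graphs \cite{LMMZ20}.
These, too, are classes where WIS is tractable. In the first of the two papers they proposed that this is a general law.

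\begin{conjecture}[\cite{LMMZ17}]\label{conj}
WIS is polynomial-time solvable in every hereditary class in which WID is polynomial-time solvable.
\end{conjecture}

The conjecture is a statement about non-negative weights. If negative weights were admitted, WIS would reduce to WID on the same graph by changing all signs.

In the present paper we show that Conjecture~\ref{conj} is false unless $\mathrm{P}=\mathrm{NP}$.
We construct a hereditary class in which both WID and WD are polynomial-time solvable and IS is NP-hard (Theorem~\ref{thm:main}).
The class can be recognized in polynomial time, and the algorithms need no input other than the weighted graph.

The method also rules out every other implication of this kind between the six problems,
apart from the trivial one that an algorithm for a weighted problem solves its unweighted version (Theorem~\ref{thm:all}).
For example, we obtain a hereditary class in which IS is polynomial-time solvable and WIS is NP-hard.
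For independent domination such a gap was known from chordal graphs \cite{Chang04,Farber82}.
We are not aware of an earlier hereditary example for independent sets, or of an earlier hereditary class with D polynomial and IS NP-hard.

Our starting point is the recent proof by Bonnet and Chang \cite{BC26} that IS is NP-hard in graphs excluding a planar induced minor;
see also \cite{CMPR26}, where their graphs are called loom grids.
In these graphs many thin rows run through a common sequence of complete bipartite graphs.
An independent set chooses one side of each of them, and the rows compare distant choices by a parity argument.
We borrow this arrangement and the parity argument from \cite{BC26}.

What is new is the way in which a row passes through the two sides. We give it two routes and let vertices of one route hang on the other as pendant pieces.
A pendant piece then cannot be deleted without breaking a route.
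In the main example the pieces are paths $z_1z_2z_3z_4z_5$.
If $\{z_1,z_3,z_5\}$ is a lightest way to dominate such a path, then $z_3$ can be chosen whatever happens at its ends, and the path transmits no information.
Otherwise a lightest way uses $z_2$ or $z_4$, and it dominates a vertex of the other route at no cost.
As a result, in every induced subgraph and for all weights, at most one of the two routes transmits information about domination.
This is enough for dynamic programming. For maximum independent sets both routes work.

Section~\ref{sec:classes} defines the classes and shows how to recognize them.
Section~\ref{sec:hard} contains the reductions and Section~\ref{sec:poly} the algorithms.
They are put together in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists some open problems.

\medskip
We consider finite simple graphs and write $[n]=\{1,\ldots,n\}$.
The neighbourhood of a vertex $v$ is $N(v)$, the subgraph of $G$ induced by a set $S$ is $G[S]$, and $G-S=G[V(G)\setminus S]$.
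A set \emph{dominates} a vertex if it contains this vertex or one of its neighbours.
The independent dominating sets of a graph are precisely its maximal independent sets.
Two disjoint sets are \emph{complete} to each other if all edges between them are present.
By $\partial S$ we denote the set of vertices of $S$ that have a neighbour outside $S$.

We use two standard facts about treewidth. For fixed $k$, a tree decomposition of width at most $k$ can be found in polynomial time if one exists \cite{Bod96}.
In a graph of treewidth at most $k$ with a fixed number of distinguished vertex sets, a vertex set of minimum or maximum weight
having a fixed property expressible in monadic second-order logic can be found in polynomial time \cite{ALS91}.

\section{The graph classes}\label{sec:classes}

\subsection{Gadgets and layouts}

\begin{definition}
A \emph{gadget} is a graph $F$ whose vertex set is partitioned into two induced paths $Q_A$ and $Q_B$, each with a fixed direction and at least four vertices,
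and in which some vertices are designated as \emph{gates}. The gates on $Q_A$ are \emph{$A$-gates} and those on $Q_B$ are \emph{$B$-gates}. We require the following.
\begin{itemize}
\item[(G1)] The first vertex and the last three vertices of each path are gates, and the last two have no neighbours on the other path.
\item[(G2)] No $A$-gate is adjacent to a $B$-gate.
\item[(G3)] The graph obtained from $F$ by deleting the $B$-gates has treewidth at most $2$, and $Q_A$ is the only path in it joining the ends of $Q_A$.
The same holds with $A$ and $B$ exchanged.
\end{itemize}
The first vertices of the two paths are the \emph{entrances}, the last vertices are the \emph{exits}, and the vertices preceding the exits are the \emph{sentinels}.
\end{definition}

We shall use four gadgets (see Figure~\ref{fig:gadgets}). In the first two, the gates are the vertices named $a_i$ and $b_i$.
\begin{itemize}
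\item In $F_1$ we have
\[
Q_A=a_1a_2a_3a_4a_5,\qquad Q_B=b_1\,Z_1\,b_2\,Z_2\,b_3\,Z_3\,b_4b_5b_6b_7b_8,
\]
where each $Z_i$ is a path on five vertices. For $i\in[3]$, the gate $a_i$ is adjacent to the second and the fourth vertex of $Z_i$.
\item In $F_2$ we have
\[
Q_A=a_1p_1a_2p_2a_3a_4a_5a_6a_7,\qquad Q_B=b_1q_1b_2q_2b_3b_4b_5b_6b_7,
\]
and the edges between the paths are $p_1q_1$, $a_2q_2$ and $b_2p_2$.
\item Put $(c,d)=(a_3,b_5)$ in $F_1$ and $(c,d)=(a_2,b_4)$ in $F_2$.
The gadget $F_i^+$ is obtained from $F_i$ by adding the edge $cd$ and declaring that $d$ is no longer a gate.
\end{itemize}
Conditions (G1) and (G2) are immediate. For (G3), note that deleting the gates of one path leaves the other path with some pendant pieces.
Each piece is attached to a single vertex of this path and is either a leaf or one of the paths $Z_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.65cm,font=\footnotesize]
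\node at (-1.6,1) {\normalsize $F_1$};
\draw (0,0)--(22,0);
\draw (3,2)--(22,2);
\foreach \x in {3,9,15} \draw (\x-1,0)--(\x,2)--(\x+1,0);
\draw[dashed] (15,2)--(19,0);
\foreach \x/\n in {3/1,9/2,15/3,21/4,22/5} \node[agate,label=above:{$a_{\n}$}] at (\x,2) {};
\foreach \x/\n in {0/1,6/2,12/3,18/4,19/5,20/6,21/7,22/8} \node[bgate,label=below:{$b_{\n}$}] at (\x,0) {};
\foreach \x in {1,2,3,4,5,7,8,9,10,11,13,14,15,16,17} \node[nogate] at (\x,0) {};
\foreach \x/\n in {3/1,9/2,15/3} \node at (\x,-0.65) {$Z_{\n}$};

\node at (-1.6,-4) {\normalsize $F_2$};
\draw (3,-3)--(19,-3);
\draw (3,-5)--(19,-5);
\draw (5,-3)--(5,-5);
\draw (7,-3)--(9,-5);
\draw (7,-5)--(9,-3);
\draw[dashed] (7,-3)--(13,-5);
\foreach \x/\n in {3/1,7/2,11/3,13/4,15/5,17/6,19/7} {
  \node[agate,label=above:{$a_{\n}$}] at (\x,-3) {};
  \node[bgate,label=below:{$b_{\n}$}] at (\x,-5) {};
}
\foreach \x/\n in {5/1,9/2} {
  \node[nogate,label=above:{$p_{\n}$}] at (\x,-3) {};
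  \node[nogate,label=below:{$q_{\n}$}] at (\x,-5) {};
}
\end{tikzpicture}
\caption{The gadgets $F_1$ and $F_2$, with $A$-gates in black and $B$-gates in grey. The dashed edge $cd$ is present only in $F_i^+$, where its lower end $d$ is not a gate.}
\label{fig:gadgets}
\end{figure}

\begin{definition}
Let $F$ be a gadget. An \emph{$F$-layout} of a graph $G$ with $m$ rows and $N\ge0$ stages is a partition of $V(G)$ into possibly empty \emph{links}
$L_{r,j}$ $(r\in[m],\ 0\le j\le N)$ and \emph{units} $U_{r,j}$ $(r\in[m],\ j\in[N])$, together with an injective labelling of each unit by vertices of $F$.
Let $A_j$ and $B_j$ be the sets of vertices of $\bigcup_r U_{r,j}$ labelled by $A$-gates and by $B$-gates, respectively. We require the following.
\begin{itemize}
\item[(L1)] For every $j$, the set $A_j$ is complete to $B_j$. The edges between these sets are \emph{switch edges}, and $G^\circ$ is the graph $G$ without its switch edges.
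\item[(L2)] The labelling of each unit $U$ is an isomorphism from $G^\circ[U]$ to an induced subgraph of $F$. Each link induces a graph of treewidth at most $2$.
\item[(L3)] Every edge of $G^\circ$ between different parts joins, for some $r$ and $j$, an entrance of $U_{r,j}$ to $L_{r,j-1}$ or an exit of $U_{r,j}$ to $L_{r,j}$.
Each of $L_{r,j-1}$ and $L_{r,j}$ contains at most one vertex with a neighbour in $U_{r,j}$.
\end{itemize}
The class of all graphs that have an $F$-layout is denoted by $\X(F)$.
\end{definition}

\emph{Row} $r$ consists of $L_{r,0},U_{r,1},L_{r,1},\ldots,U_{r,N},L_{r,N}$, and \emph{stage} $j$ consists of $U_{1,j},\ldots,U_{m,j}$.
We refer to the vertices of a unit by their labels and call the unit \emph{full} if it uses all labels.
We write $K_j=A_j\cup B_j$ and $f=|V(F)|$.
A layout restricts to a layout of any induced subgraph, so $\X(F)$ is hereditary.

\begin{observation}\label{obs:basic}
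Every layout has the following properties.
\begin{itemize}
\item[(a)] In $G^\circ$, a sentinel in $A_j$ has neighbours only in $A_j$, and a sentinel in $B_j$ only in $B_j$.
\item[(b)] Every gate has at most $f$ neighbours in $G^\circ$.
\item[(c)] The graph $G^\circ$ has no edges between different rows and has treewidth at most $2f+2$.
\end{itemize}
\end{observation}

For the bound in (c), take a tree decomposition of width at most 2 of each link, add the neighbouring units to all its bags, and join the trees along the row.

\subsection{Finding a layout}

\begin{theorem}\label{thm:rec}
For every fixed gadget $F$ there is a polynomial-time algorithm that decides whether a graph $G$ belongs to $\X(F)$ and, if it does, finds an $F$-layout of $G$.
\end{theorem}
\begin{proof}
Layouts of the components of $G$ can be combined by giving them disjoint sets of rows and disjoint intervals of stages.
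A graph of treewidth at most 2 is a single link. So we assume that $G$ is connected and has treewidth greater than 2.

Let $\mathcal P$ be the family of pairs $(A,B)$ of non-empty sets complete to each other such that
$|N(b)\setminus A|\le f$ for some $b\in B$ and $|N(a)\setminus B|\le f$ for some $a\in A$.
Let $\mathcal C$ consist of $\emptyset$, $V(G)$ and the vertex sets of the components of $G-(A\cup B)$ for all $(A,B)\in\mathcal P$.
Both families can be listed in polynomial time.

For $C,C'\in\mathcal C$ with $C\subsetneq C'$, consider the graph $H=G[(C'\setminus C)\cup\partial C]$. Here $\partial$ is always taken in $G$, so $\partial C'\subseteq V(H)$.
We write $C\to C'$ if $H$ has a layout with one stage such that
\begin{itemize}
\item[(i)] its pair of gate sets belongs to $\mathcal P$;
\item[(ii)] each vertex of $\partial C$ forms a link $L_{r,0}$ on its own;
\item[(iii)] the vertices of $\partial C'$ lie in links $L_{r,1}$ of pairwise different rows.
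\end{itemize}

\vskip1ex
\textbf{Claim 1.} \textit{In polynomial time we can test whether $C\to C'$ and find a corresponding layout.}

\vskip1ex
\textit{Proof.} Try every $(A,B)\in\mathcal P$ with $A\cup B\subseteq V(H)$, and let $H^\circ$ be $H$ without the edges between $A$ and $B$.
If a layout with these gate sets exists, then splitting its rows into components of $H^\circ$ gives another one.
So it suffices to decide separately, for each component $W$ of $H^\circ$, whether it can be made a row with gate sets $A\cap W$ and $B\cap W$ that respects (ii) and (iii).
Try all ways of labelling at most $f$ vertices of $W$.
If no vertex is labelled, then $W$ must be one of the two links.
Otherwise every component of the unlabelled part has a labelled neighbour, which by (L3) determines its link.
Thus there are polynomially many possibilities, and each can be checked in polynomial time.

\vskip1ex
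\textbf{Claim 2.} \textit{A sequence $\emptyset=C_0\to C_1\to\cdots\to C_N=V(G)$ yields a layout of $G$.}

\vskip1ex
\textit{Proof.} By induction we construct a layout of $G[C_j]$ with $j$ stages in which the vertices of $\partial C_j$ lie in the last links of different rows.
For $j=0$ there is nothing to do. Given such a layout of $G[C_{j-1}]$, append to it the layout witnessing $C_{j-1}\to C_j$.
For each $v\in\partial C_{j-1}$, the old row containing $v$ is continued by the new row whose first link is $\{v\}$.
All other old and new rows are padded with empty sets.
Every edge between $C_{j-1}$ and $C_j\setminus C_{j-1}$ has an end in $\partial C_{j-1}$, so the result is a layout of $G[C_j]$.
It has the additional property by (iii).

\vskip1ex
\textbf{Claim 3.} \textit{If $G\in\X(F)$, then such a sequence exists.}

\vskip1ex
\textit{Proof.} Take a layout with the least number $N$ of stages. Then $N\ge1$.
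Suppose that $A_j$ or $B_j$ is empty. By (G3) and (L3), each set $L_{r,j-1}\cup U_{r,j}\cup L_{r,j}$ induces three graphs of treewidth at most 2 joined by at most two bridges.
These sets can serve as links, and stage $j$ can be dropped, a contradiction.
Hence all $A_j$ and $B_j$ are non-empty. Consequently $G[K_j]$ is connected, and $(A_j,B_j)\in\mathcal P$ by Observation~\ref{obs:basic}(b).

For $j\in[N]$, let $X_j$ be the union of all $U_{r,i}$ with $i\le j$ and all $L_{r,i}$ with $i<j$.
Since $\partial X_j\subseteq K_j$ and both $G$ and $G[K_j]$ are connected, $G[X_j]$ is connected.
Let $C_j$ consist of $X_j$ and those components of the links $L_{r,j}$ that have a neighbour in $K_j$, and let $C_0=\emptyset$.
Then $C_N=V(G)$. For $0<j<N$, the set $C_j$ is a component of $G-K_{j+1}$, and $\partial C_j$ consists of at most one vertex from each link $L_{r,j}$.

Restrict the layout to $(C_j\setminus C_{j-1})\cup\partial C_{j-1}$. This gives a layout with one stage satisfying (i) and (iii).
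To check (ii), let $v\in\partial C_{j-1}\cap L_{r,j-1}$. Then $v$ is the only vertex of this link with a neighbour in $K_j$.
As $G$ is connected, every component of the link not containing $v$ has a neighbour in $K_{j-1}$.
So the whole link lies in $C_{j-1}$, and its restriction is $\{v\}$. Thus $C_{j-1}\to C_j$.

\vskip1ex
By the three claims, it remains to search for a path from $\emptyset$ to $V(G)$ in the digraph $(\mathcal C,\to)$.
\end{proof}

\section{NP-hardness results}\label{sec:hard}

All reductions are from \textsc{satisfiability}. Fix a formula in conjunctive normal form with variables $x_1,\ldots,x_N$ and $m$ clauses, where $N,m\ge1$.
Stage $j$ will represent $x_j$, and row $r$ will represent the $r$th clause.
For a graph $G$ with a layout of $N$ stages and a truth assignment $s$, let $G_s$ be obtained from $G$ by deleting $B_j$ for each true $x_j$ and $A_j$ for each false $x_j$.
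This graph has no switch edges, so it is the disjoint union of its rows.

\begin{observation}\label{obs:assign}
If each of the sets $A_j$ and $B_j$ contains a sentinel, then a set is a maximal independent set of $G$ if and only if it is a maximal independent set of $G_s$ for some $s$.
\end{observation}
\begin{proof}
A maximal independent set of $G$ meets each $K_j$, because it dominates the sentinels. Hence it meets exactly one of $A_j$ and $B_j$, and this defines $s$.
Conversely, by Observation~\ref{obs:basic}(a), a maximal independent set of $G_s$ meets whichever of $A_j$ and $B_j$ is present in $G_s$. So it dominates the other one in $G$.
\end{proof}

\begin{theorem}\label{thm:IS}
IS is NP-hard in $\X(F_1)$.
\end{theorem}
\begin{proof}
We define $G$ by an $F_1$-layout in which all units are full.
For $j<N$, the link $L_{r,j}$ is a single vertex $t_{r,j}$, and $L_{r,N}$ is an edge $t_{r,N}t'_r$.
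For $j\in[N]$, join $t_{r,j}$ to both exits of $U_{r,j}$.
Join $t_{r,j-1}$ to the entrance $a_1$ of $U_{r,j}$ unless clause $r$ contains $x_j$, and to the entrance $b_1$ unless clause $r$ contains $\overline{x}_j$.

Let $s$ be an assignment with $k$ true variables. Row $r$ of $G_s$ contains the sequence
\[
t_{r,0},\ Q^1,\ t_{r,1},\ Q^2,\ \ldots,\ Q^N,\ t_{r,N},\ t'_r,
\]
where $Q^j$ is the copy of $Q_A$ in $U_{r,j}$ if $x_j$ is true, and the copy of $Q_B$ otherwise.
As $Q_A$ has 5 vertices and $Q_B$ has 23, the sequence has $2+6k+24(N-k)$ vertices.
It induces a path from which one edge is missing for each true literal of clause $r$.
Every missing edge is preceded by an odd number of vertices.
So there are exactly two components of odd order if the clause is satisfied, and none otherwise.
The independence number of this part of the row is therefore $1+3k+12(N-k)$, plus 1 if the clause is satisfied.

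The rest of the row consists of $3k$ paths $Z_i$. Each adds exactly 3 to the independence number, since its first, third and fifth vertices have no neighbours outside it in $G_s$.
Hence the row has independence number $12N+2$ if the clause is satisfied, and $12N+1$ otherwise.
By Observation~\ref{obs:assign}, the formula is satisfiable if and only if $G$ has an independent set of size $m(12N+2)$.
\end{proof}

\begin{theorem}\label{thm:ID}
ID is NP-hard in $\X(F_2)$.
\end{theorem}
\begin{proof}
Start with an $F_2$-layout in which all units are full and all links are paths.
The link $L_{r,0}$ has 9 vertices, $L_{r,N}$ has 4, and the others have 3.
Join the last vertex of $L_{r,j-1}$ to both entrances of $U_{r,j}$, and the first vertex of $L_{r,j}$ to both exits.
To obtain $G$, delete $a_1$ from $U_{r,j}$ if clause $r$ contains $x_j$, and delete $b_1$ if it contains $\overline{x}_j$.

If $s$ does not satisfy clause $r$, then row $r$ of $G_s$ is a path
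\[
R_0,\ u_1,\ v_1,\ R_1,\ \ldots,\ u_N,\ v_N,\ R_N
\]
with one leaf attached to each $u_j$ and each $v_j$, where every $R_j$ is a path on 10 vertices.
Here $(u_j,v_j)$ is $(p_1,a_2)$ if $x_j$ is true and $(q_1,b_2)$ otherwise.
If $s$ satisfies the clause, the row has the same form, except that at least one of $R_0,\ldots,R_{N-1}$ has lost its last vertex. We call such paths \emph{short}.

An independent dominating set of the row contains exactly one end of each of the $2N$ edges to the attached leaves.
It contains at least three vertices of each $R_j$, since at least eight vertices of $R_j$ have no neighbours outside $R_j$.
So its size is at least $5N+3$.
Moreover, it contains at most $N$ of the vertices $u_j,v_j$, and hence no outside neighbour of one of the $N+1$ paths $R_j$.
If no path is short, it has four or more vertices on that path, and its size is at least $5N+4$.

Both bounds are attained. Let $R_h$ be a short path if there is one, and any of the paths otherwise.
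Choose $u_1,\ldots,u_h$, $v_{h+1},\ldots,v_N$ and the leaves attached to the remaining $u_j,v_j$.
For $j\ne h$, the undominated part of $R_j$ is a path on 8 or 9 vertices, which has an independent dominating set of size 3.
For $R_h$ we need 3 vertices if it is short and 4 otherwise.
By Observation~\ref{obs:assign}, the formula is satisfiable if and only if $G$ has an independent dominating set of size at most $m(5N+3)$.
\end{proof}

\begin{theorem}\label{thm:weighted}
WIS is NP-hard in $\X(F_1^+)$, and WID is NP-hard in $\X(F_2^+)$.
\end{theorem}
\begin{proof}
Let $G$ be the graph from the proof of Theorem~\ref{thm:IS} (for $i=1$) or Theorem~\ref{thm:ID} (for $i=2$).
Repeat its construction with $F_i^+$ in place of $F_i$, and give weight 2 to all copies of $c$ and weight 1 to the other vertices.
For each $j\in[N]$, add a new row consisting of a single $B$-gate of weight $m$ in stage $j$. Call the resulting graph $G^+$.

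We compare $G^+_s$ with $G_s$. For each false variable, $G^+_s$ has an additional isolated vertex of weight $m$.
For each true variable, each of the $m$ copies of $c$ in that stage has an additional leaf $d$ of weight 1, and its own weight is raised from 1 to 2.
Each such change increases the maximum weight of an independent set by exactly 1.
For $i=2$ it also increases the minimum weight of a maximal independent set by exactly 1.
Indeed, $c$ already has the leaf $q_2$, and every maximal independent set contains either $c$ or all its leaves.
So for every $s$ the optimum in $G^+_s$ exceeds the optimum in $G_s$ by $mN$.
By Observation~\ref{obs:assign}, the same holds for $G^+$ and $G$.
\end{proof}

\section{Polynomial-time results}\label{sec:poly}

In Section~\ref{sec:scheme} we show that a problem is polynomial-time solvable in $\X(F)$ whenever a certain local exchange argument works in $F$.
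In Section~\ref{sec:apply} we supply these arguments for our gadgets.

\subsection{Decomposition scheme}\label{sec:scheme}

Fix a gadget $F$, one of the six problems, and a weighted graph $(G,w)$ with an $F$-layout. In the unweighted problems all weights equal 1.
A \emph{solution} is an independent set, an independent dominating set or a dominating set of $G$, according to the problem.
The \emph{cost} of a set $I$ is $-w(I)$ for IS and WIS, and $w(I)$ otherwise. Thus we always look for a solution of minimum cost.

\subsubsection{Markings and states}

A \emph{marking} declares some vertices \emph{required}, some \emph{forbidden} and some \emph{exempt}.
A vertex that is both forbidden and exempt is \emph{discarded}. For IS and WIS, all vertices are always exempt.
A set $I\subseteq V(G)$ is \emph{feasible} for a marking if
\begin{itemize}
\item[--] it contains all required vertices and no forbidden vertex,
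\item[--] it dominates, in $G^\circ$, every vertex that is not exempt, and
\item[--] it is independent in $G^\circ$ (this condition is omitted for D and WD).
\end{itemize}
An edge of $G^\circ$ is \emph{idle} if it has a discarded end, or both its ends are forbidden, or the problem is D or WD and both its ends are exempt.
Deleting idle edges from $G^\circ$ does not change the family of feasible sets.

To each stage $j$ we assign a set $\Sigma_j$ of \emph{states}, each of which places marks on $K_j$.
The state $\sA$ discards $B_j$, and the state $\sB$ discards $A_j$. For IS and WIS we put $\Sigma_j=\{\sA,\sB\}$.
For the other four problems, $\Sigma_j$ consists of the following states.
\begin{enumerate}
\item The state $\sO$, which forbids $K_j$.
\item The state $\sA$, if $A_j$ contains a sentinel. Otherwise, for each $a\in A_j$, a state $\sA_a$, which discards $B_j$ and requires $a$.
\item The state $\sB$, if $B_j$ contains a sentinel. Otherwise, for each $b\in B_j$, a state $\sB_b$, which discards $A_j$ and requires $b$.
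\item For D and WD only: for each $a\in A_j$ and $b\in B_j$, a state $(a,b)$, which requires $a$ and $b$ and makes $K_j$ exempt.
\end{enumerate}
A \emph{word} is a choice of one state for each stage. Together these states define the marking of the word.

\begin{lemma}\label{lem:states}
A set is a solution if and only if it is feasible for the marking of some word.
\end{lemma}
\begin{proof}
A set is independent in $G$ if and only if it is independent in $G^\circ$ and misses $A_j$ or $B_j$ for every $j$. This settles IS and WIS.

For the other problems, let $I$ be a solution. In stage $j$ choose $\sO$ if $I$ misses $K_j$.
Choose $\sA$, or $\sA_a$ with $a\in I$, if $I$ meets only $A_j$, and proceed symmetrically if $I$ meets only $B_j$.
Choose $(a,b)$ with $a,b\in I$ if $I$ meets both sets, which can happen only for D and WD.
In all cases, every vertex joined to $I$ by a switch edge is exempt. So $I$ is feasible.

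Conversely, let $I$ be feasible for a word. In state $\sA$, the set $A_j$ contains a sentinel, which is not exempt, so $I$ meets $A_j$ by Observation~\ref{obs:basic}(a).
Similarly, $I$ meets $B_j$ in state $\sB$. Taking the required vertices into account, we see that in every state each exempt vertex is joined to $I$ by a switch edge.
Hence $I$ dominates $G$. For ID and WID every state forbids $A_j$ or $B_j$, so $I$ is also independent in $G$.
\end{proof}

\subsubsection{Patterns}

For a fixed word, a cheapest feasible set is easy to find, since $G^\circ$ has bounded treewidth. The difficulty is to choose the word.
We shall do this with a known technique. It rests on the automaton of Aho and Corasick \cite{AC75} and is used in sequence labelling (see e.g.\ \cite{KT16}).
We include the short proof.

Let $\Sigma_0,\ldots,\Sigma_\ell$ be non-empty finite sets. A \emph{pattern} is an interval $i,\ldots,k$ of positions together with
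a sequence $(\sigma_i,\ldots,\sigma_k)\in\Sigma_i\times\cdots\times\Sigma_k$.
It \emph{occurs} in $s\in\Sigma_0\times\cdots\times\Sigma_\ell$ if $s_j=\sigma_j$ for $i\le j\le k$.

\begin{lemma}\label{lem:patterns}
Given the sets $\Sigma_j$ and a list of patterns with costs in $\mathbb Q\cup\{+\infty\}$, one can find in polynomial time
a sequence $s$ minimizing the total cost of the listed patterns that occur in it.
\end{lemma}
\begin{proof}
Define the \emph{memory} of $s_0\ldots s_j$ to be its longest suffix $s_i\ldots s_j$ that is an initial part of a listed pattern starting at position $i$.
If there is no such suffix, the memory is empty. For each $j$, the number of non-empty memories is at most the number of patterns.
If $s_i\ldots s_{j+1}$ is an initial part of a listed pattern starting at $i$, then $s_i\ldots s_j$ is a suffix of the memory of $s_0\ldots s_j$.
Hence this memory and $s_{j+1}$ determine both the next memory and the occurring patterns that end at position $j+1$.
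So we can process the positions in order and keep, for each memory, one prefix for which the total cost of the completed patterns is smallest.
\end{proof}

\subsubsection{Blocking rules}

A full unit contains both sentinels, so its stage has both states $\sA$ and $\sB$.

\begin{definition}\label{def:rule}
A \emph{blocking rule} for a gadget and a problem is a polynomial-time procedure that, given a full unit $U$ of a layout and the weights on $U$,
selects a state $\sigma\in\{\sA,\sB\}$ and some additional marks on vertices of $U$ with the following properties.
\begin{itemize}
\item[(B1)] Together with the marks of $\sigma$, they make an edge of $Q_A$ in $U$ idle if $\sigma=\sA$, and an edge of $Q_B$ in $U$ idle if $\sigma=\sB$.
\item[(B2)] Let $\mu$ be any marking that coincides on $U$ with that of $\sigma$, and let $\mu'$ be $\mu$ with the additional marks.
Then every set feasible for $\mu'$ is feasible for $\mu$, and for every set feasible for $\mu$ there is a set of no greater cost feasible for $\mu'$.
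\end{itemize}
\end{definition}

\begin{theorem}\label{thm:scheme}
If a problem has a blocking rule for $F$, then it is polynomial-time solvable in $\X(F)$.
\end{theorem}
\begin{proof}
Find a layout by Theorem~\ref{thm:rec}. Apply the rule to every full unit, and add the resulting marks to the selected state of its stage.
Different units receive their marks on disjoint sets, so for any word we can apply (B2) to one unit after another.
By Lemma~\ref{lem:states}, a cheapest set that is feasible for the extended marking of some word is therefore an optimal solution.
From now on we use the extended markings.

Call a state $\sigma\in\Sigma_j$ \emph{open for row $r$} if, under its marks, $G^\circ[U_{r,j}]$ contains a path from an entrance to an exit with no idle edge.
Otherwise $\sigma$ is \emph{closed for row $r$}.

\vskip1ex
\textbf{Claim.} \textit{For every $r$ and $j$, at most one state in $\Sigma_j$ is open for row $r$.}

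\vskip1ex
\textit{Proof.} By (G1), the last edge of a path from an entrance to an exit joins two gates. Such an edge is idle in the states $\sO$ and $(a,b)$, so these states are closed.
In the states $\sA$ and $\sA_a$ the $B$-gates are discarded, and by (G3) the path can only be $Q_A$.
The states $\sA_a$ exist only if the sentinel of $Q_A$ is absent, so they are closed. The same applies to $\sB$ and $\sB_b$ with $Q_B$.
Thus only $\sA$ and $\sB$ can be open. If $U_{r,j}$ is not full, then it misses a vertex of $Q_A$ or $Q_B$, and one of these two states is closed.
If $U_{r,j}$ is full, one of them is closed by (B1).

\vskip1ex
Let $\sigma\in\Sigma_j$ be closed for row $r$. Let $U^-_{r,j}(\sigma)$ be the set of vertices that can be reached from the entrances of $U_{r,j}$ along non-idle edges of $G^\circ[U_{r,j}]$,
and let $U^+_{r,j}(\sigma)$ be the rest of the unit. The first set contains the entrances, the second contains the exits, and all edges of $G^\circ$ between them are idle.
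Add two dummy stages $0$ and $N+1$ with empty units. Each has a single state, which is closed for every row.

A \emph{segment} is a tuple $(r,i,\sigma,k,\tau)$ such that $0\le i<k\le N+1$, the states $\sigma\in\Sigma_i$ and $\tau\in\Sigma_k$ are closed for row $r$,
and every stage $j$ with $i<j<k$ has a state $o_{r,j}$ open for row $r$. By the Claim, the states $o_{r,j}$ are unique. So the segment determines a single pattern
\[
(\sigma,\ o_{r,i+1},\ \ldots,\ o_{r,k-1},\ \tau)
\]
on the positions $i,\ldots,k$. This pattern in turn determines the marks on the set
\[
S=U^+_{r,i}(\sigma)\cup L_{r,i}\cup U_{r,i+1}\cup\cdots\cup U_{r,k-1}\cup L_{r,k-1}\cup U^-_{r,k}(\tau).
\]
The cost of the segment is the minimum cost of a subset of $S$ that is feasible for these marks in the graph $G^\circ[S]$, or $+\infty$ if there is no such subset.
There are polynomially many segments. By Observation~\ref{obs:basic}(c), their costs, and subsets attaining them, can be computed in polynomial time.

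Consider any word $s$. The segments of row $r$ whose patterns occur in $s$ correspond exactly to the pairs of consecutive positions at which $s$ is closed for row $r$.
Their sets $S$ partition the row, and all edges of $G^\circ$ between these sets are idle.
Hence the minimum cost of a set feasible for $s$ is the total cost of the segments whose patterns occur in $s$.
Lemma~\ref{lem:patterns} provides a word minimizing this sum. The union of the subsets computed for its segments is an optimal solution.
\end{proof}

\subsection{Application to the four gadgets}\label{sec:apply}

In this section $U$ is a full unit, $\mu$ is a marking as in (B2), $I$ is a set feasible for $\mu$, and adjacency refers to $G^\circ$.
Several rules require a vertex and discard one of its neighbours. For such a rule the first half of (B2) is automatic,
because the required vertex dominates the discarded one.

\begin{lemma}\label{lem:F1}
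WID and WD have blocking rules for $F_1$ and for $F_1^+$.
\end{lemma}
\begin{proof}
Call a path $Z_i=z_1z_2z_3z_4z_5$ of $U$ \emph{rigid} if
\[
w(z_2)\ge w(z_1)+w(z_3)\qquad\text{and}\qquad w(z_4)\ge w(z_3)+w(z_5).
\]

\textit{Case 1}: some $Z_i$ is rigid. We select the state $\sB$, require $z_3$ and discard $z_4$. Then (B1) holds.

Under $\mu$ the gate $a_i$ is discarded. The only other outside neighbours of $Z_i$ are $b_i$, adjacent to $z_1$, and $b_{i+1}$, adjacent to $z_5$.
If $I$ contains neither $z_2$ nor $z_4$, then it contains $z_3$ and is feasible for $\mu'$.
Otherwise, remove $z_2$ and $z_4$ from $I$ and add $z_3$.
In addition, add $z_1$ if $z_2\in I$ and $b_i\notin I$, and add $z_5$ if $z_4\in I$ and $b_{i+1}\notin I$.
The new set dominates all non-exempt vertices, and it is independent if $I$ is.
Its weight is at most $w(I)$, because $Z_i$ is rigid and the weights are non-negative. So (B2) holds.

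\vskip1ex
\textit{Case 2}: no $Z_i$ is rigid. For $i\in[3]$, let $M_i$ be an optimal solution of the problem (WID or WD) on the path $Z_i=z_1z_2z_3z_4z_5$.
The only dominating set of this path that avoids $z_2$ and $z_4$ is $\{z_1,z_3,z_5\}$.
Since $Z_i$ is not rigid, one of the independent dominating sets $\{z_2,z_5\}$ and $\{z_1,z_4\}$ is strictly lighter.
Therefore $M_i$ contains $z_2$ or $z_4$, that is, a neighbour of $a_i$.
We select the state $\sA$, require $M_2$ and discard $a_2$. Then (B1) holds.

Under $\mu$ the $B$-gates are discarded, so in each $Z_i$ the vertices $z_1,z_3,z_5$ are dominated by $I\cap Z_i$.
A subset of $Z_i$ that dominates $z_1$ and $z_5$ also dominates $z_2$ and $z_4$.
Hence $I\cap Z_i$ is a solution on $Z_i$, whether or not $a_i\in I$, and $w(I\cap Z_i)\ge w(M_i)$.
Remove $a_2$ from $I$ if it is there. Then, for every $i\in[3]$ such that $a_i$ is not in the current set, replace $I\cap Z_i$ by $M_i$.
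The weight does not increase, since $w(a_2)\ge0$, and independence is preserved.
Each of $a_1,a_2,a_3$ either belongs to the new set or has a neighbour in the corresponding $M_i$ contained in it.
The paths $Z_i$ remain dominated, and no other non-exempt vertex is affected. So the new set is feasible for $\mu'$.
\end{proof}

\begin{lemma}\label{lem:F2}
WIS and WD have blocking rules for $F_2$ and for $F_2^+$.
\end{lemma}
\begin{proof}
For WIS, suppose first that $w(p_1)\le w(q_1)$. We select $\sA$ and discard $p_1$.
The neighbours of $q_1$ other than $p_1$ are $B$-gates, which $\mu$ forbids. So if $p_1\in I$, we can replace it by $q_1$.
If $w(p_1)>w(q_1)$, we select $\sB$, discard $q_1$ and argue symmetrically.

For WD, we select $\sA$ and make $p_1$ and $a_2$ exempt, so that the edge $p_1a_2$ becomes idle.
A set feasible for $\mu'$ dominates $q_1$ and $q_2$ without using $B$-gates. Hence it meets both $\{p_1,q_1\}$ and $\{a_2,q_2\}$, and so it dominates $p_1$ and $a_2$.
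Thus $\mu$ and $\mu'$ have the same feasible sets.
\end{proof}

\begin{lemma}\label{lem:unit}
IS has a blocking rule for $F_1^+$, and ID has a blocking rule for $F_2^+$.
\end{lemma}
\begin{proof}
In both cases we select $\sA$. Then $c$ is the only neighbour of $d$ that is not discarded by $\mu$.
For IS and $F_1^+$, we discard $c$. If $c\in I$, it can be replaced by $d$.

For ID and $F_2^+$, we require $c=a_2$ and discard $p_2$. If $a_2\in I$, then $I$ is feasible for $\mu'$.
Otherwise $I$ contains both $q_2$ and $d$, and we modify it in three steps.
First, replace $q_2$ and $d$ by $a_2$.
Second, if $p_1\in I$, replace it by $q_1$, and add $a_1$ if it has become undominated.
Third, if $p_2\in I$, remove it, and add $a_3$ if it has become undominated.
The result is feasible for $\mu'$. The three steps change the size by $-1$, by at most $1$ and by at most $0$, respectively.
\end{proof}

\section{Separating the problems}\label{sec:main}

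The class $\X(F_1)$ is the counterexample announced in the introduction.

\begin{theorem}\label{thm:main}
The class $\X(F_1)$ is hereditary and can be recognized in polynomial time.
In this class WID and WD are polynomial-time solvable, while IS is NP-hard.
Consequently, Conjecture~\ref{conj} holds if and only if $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Recognition is given by Theorem~\ref{thm:rec}, the algorithms by Theorem~\ref{thm:scheme} and Lemma~\ref{lem:F1}, and hardness by Theorem~\ref{thm:IS}.
So the conjecture implies $\mathrm{P}=\mathrm{NP}$. Conversely, if $\mathrm{P}=\mathrm{NP}$, then WIS is polynomial-time solvable for all graphs.
\end{proof}

To state the general result, let us say that one of the problems IS, ID, D is, in a given class,
\begin{itemize}
\item[--] \emph{easy} if its weighted version is polynomial-time solvable;
\item[--] \emph{mixed} if it is polynomial-time solvable and its weighted version is NP-hard;
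\item[--] \emph{hard} if it is NP-hard without weights.
\end{itemize}

\begin{theorem}\label{thm:all}
For each of the 27 ways to assign one of the types easy, mixed and hard to each of IS, ID and D,
there is a hereditary class, recognizable in polynomial time, in which the three problems have the assigned types.
\end{theorem}
\begin{proof}
Consider the following six hereditary classes, all recognizable in polynomial time.
\begin{center}
\begin{tabular}{l|ccc}
 & IS & ID & D\\ \hline
$\X(F_1)$ & hard & easy & easy\\
$\X(F_1^+)$ & mixed & easy & easy\\
$\X(F_2)$ & easy & hard & easy\\
$\X(F_2^+)$ & easy & mixed & easy\\
split graphs & easy & easy & hard\\
complements of bipartite graphs & easy & easy & mixed
\end{tabular}
\end{center}
The first four lines follow from Theorems~\ref{thm:IS}--\ref{thm:weighted} and from Theorem~\ref{thm:scheme} combined with Lemmas~\ref{lem:F1}--\ref{lem:unit}.
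The last two lines are known. In both classes the maximal independent sets can be listed in polynomial time, which solves WIS and WID.
The problem D is NP-hard for split graphs \cite{Ber84}.
The complement of a bipartite graph has a dominating set of size at most 2, but WD is NP-hard for these graphs \cite{Chang97}.
(Given an instance of \textsc{set cover}, take a clique of sets of weight 1 and a clique of elements of very large weight, and join each set to its elements.)

For each problem that is to be mixed or hard, take the class in the table where it has this type.
Form the union of the chosen classes and the class of edgeless graphs.
This union is hereditary and recognizable in polynomial time. Hardness passes to it from the chosen classes.
A problem that is polynomial-time solvable in each of them is solved in the union by first finding a class that contains the input graph.
\end{proof}

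\section{Concluding remarks and open problems}\label{sec:concl}

We have shown that heredity alone imposes no relation between the complexities of independent set, independent domination and domination.
The classes studied in \cite{LMMZ17,LMMZ20} have the additional property of being defined by finitely many forbidden induced subgraphs,
and for such classes a weak form of Conjecture~\ref{conj} follows from known results.
Let $\mathcal S$ be the class of graphs in which every component is a path or a subdivided claw.
If none of finitely many forbidden graphs belongs to $\mathcal S$, then ID is NP-hard \cite{BL03}.
If one of them does, then WIS can be solved in quasi-polynomial time \cite{GLMPPR24}.
So no finitely defined class has WID polynomial and IS NP-hard, unless every problem in NP is solvable in quasi-polynomial time.

\begin{problem}
Does Conjecture~\ref{conj} hold for classes defined by finitely many forbidden induced subgraphs?
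\end{problem}

Our construction, like that of \cite{BC26} for independent sets, depends on large complete bipartite subgraphs.

\begin{problem}
Does Conjecture~\ref{conj} hold for hereditary classes that exclude some $K_{t,t}$ as a subgraph?
\end{problem}

Finally, in the proof of Theorem~\ref{thm:IS} the formula affects only a vanishing fraction of the independence number, so the reduction does not exclude an approximation scheme.

\begin{problem}
Is there a hereditary class in which WID is polynomial-time solvable and IS is APX-hard?
\end{problem}

\end{document}
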